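\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SR}{\operatorname{SR}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title[Scott ranks of invariant constructions]{Scott ranks of hyperdegree-invariant constructions and the strength of Becker's theorem}
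\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Harrison-Trainor and Marks proved that every $\Delta^1_1$ classification $\Phi$ of the relation $\omega_1^x=\omega_1^y$ by countable structures satisfies $\SR(\Phi(x))=\omega_1^x+1$ for some $x$. They asked whether this holds for all $x$. We show that it does, and that the isomorphism class of $\Phi(x)$ is always $\bP^0_{\omega_1^x+2}$-complete. It suffices to assume that, up to isomorphism, $\Phi$ is constant on hyperdegrees and is not constant on a cone. Turing invariance does not suffice. We also show that the analytic case of Becker's theorem on structures of Scott rank $\omega_1^x$ is equivalent to analytic determinacy. In particular it is not provable in $\ZFC$, which answers a question of Becker.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\ZFC$. Languages are computable. $\Mod(\LL)$ is the Polish space of $\LL$-structures on $\omega$, and $[M]$ is the isomorphism class of $M$ in this space. We write $\le_h$ for hyperarithmetic reducibility. A \emph{cone} is a set of the form $\{x\in2^\omega:x\ge_T z\}$. The equivalence relation $F_{\omega_1}$ on $2^\omega$ is given by $\omega_1^x=\omega_1^y$. A \emph{classification} of $F_{\omega_1}$ is a map $\Phi:2^\omega\to\Mod(\LL)$ such that
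\[
\omega_1^x=\omega_1^y\iff\Phi(x)\cong\Phi(y).
\]
The basic example sends $x$ to the Harrison order relative to $x$. This order has Scott rank $\omega_1^x+1$, the largest value possible for a structure hyperarithmetic in $x$. There are also $x$-computable structures of Scott rank $\omega_1^x$ \cite{Mak,KM}. This paper concerns whether such structures can be produced canonically.

\subsection*{Previous results}
Let $\Phi$ be a $\Delta^1_1(z)$ classification of $F_{\omega_1}$. Chan \cite[Theorem 4.2]{Chan} proved that $\SR(\Phi(x))\ge\omega_1^x$ whenever $\omega_1^x$ is $z$-admissible. Chan, Harrison-Trainor and Marks \cite{CHM} proved that $\SR(\Phi(x))=\omega_1^x+1$ whenever $\sigma=\omega_1^x$ satisfies
\[
L_\sigma[z]\models\Sigma_2\text{-}\KP\qquad\text{and}\qquad L_\sigma[z]\prec_1L_{\omega_1^{L[z]}}[z].
\]
Their closing question asks whether the conclusion holds for every $x$ when $\Phi$ is $\Delta^1_1$ and, in general, whenever $\omega_1^x$ is $z$-admissible.

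Becker \cite{Bec} independently proved the following under $\mathsf{AD}$. If $\K$ is a class of countable structures with $\aleph_1$ isomorphism types, then
\begin{equation}\tag{$\mathrm B_\K$}
\text{for a cone of $x$, no $x$-computable member of $\K$ has Scott rank $\omega_1^x$.}
\end{equation}
As reported in \cite[\S1]{CHM}, his proof for analytic $\K$ uses more than analytic determinacy, and he left open whether that case is provable in $\ZFC$. See also the survey \cite[Theorem 4.14]{HT}.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $\Phi:2^\omega\to\Mod(\LL)$ be $\Delta^1_1(z)$. Suppose that $\Phi(x)\cong\Phi(y)$ whenever $x\equiv_hy\ge_hz$.
\begin{enumerate}
\item If $x,y\ge_hz$ and $\omega_1^x=\omega_1^y$, then $\Phi(x)\cong\Phi(y)$.
\item Let $x\ge_hz$ and $\sigma=\omega_1^x$. At least one of the following holds.
\begin{enumerate}
\item[(i)] $[\Phi(x)]$ is $\bP^0_{\sigma+2}$-complete, and $\SR(\Phi(x),\bar c)=\sigma+1$ for every finite tuple $\bar c$, including the empty tuple.
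\item[(ii)] $\Phi(y)\cong\Phi(x)$ for every $y\ge_hz$ with $\omega_1^y\ge\sigma$.
\end{enumerate}
\item If $\Phi$ is not constant up to isomorphism on any cone, then \textup{(i)} holds for every $x\ge_hz$, and $\Phi$ classifies $F_{\omega_1}$ on $\{x:x\ge_hz\}$.
\end{enumerate}
\end{mainthm}

This answers both forms of the question in \cite{CHM}.

\begin{maincor}\label{B}
Let $\Phi$ be a $\Delta^1_1(z)$ classification of $F_{\omega_1}$. Whenever $\omega_1^x$ is $z$-admissible, $\SR(\Phi(x))=\omega_1^x+1$ and $[\Phi(x)]$ is $\bP^0_{\omega_1^x+2}$-complete. In particular, if $\Phi$ is $\Delta^1_1$, this holds for every $x$.
\end{maincor}

Alternative (ii) is needed, since $\Phi$ may be constant. The invariance hypothesis cannot be weakened to Turing invariance.

\begin{mainprop}\label{C}
There is a $\Delta^1_1$ map $\Phi$ such that $x\equiv_Ty\iff\Phi(x)\cong\Phi(y)$, and $\SR(\Phi(x))=\omega_1^x$ for every $x$.
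\end{mainprop}

Call an isomorphism-invariant class $\K\subseteq\Mod(\LL)$ \emph{thin} if it contains no nonempty perfect set of pairwise non-isomorphic structures. For analytic classes this is the absolute form of Becker's counting hypothesis. A thin analytic class has at most $\aleph_1$ isomorphism types \cite{Bur}, and the converse holds if $\mathsf{CH}$ fails.

\begin{mainthm}\label{D}
For every real $a$, the following are equivalent.
\begin{enumerate}
\item $a^\#$ exists.
\item $(\mathrm B_\K)$ holds for every thin $\Sigma^1_1(a)$ class $\K$.
\end{enumerate}
If $a^\#$ exists, then the cone above $a^\#$ works for all such $\K$, even with ``$x$-hyperarithmetic'' in place of ``$x$-computable''.
\end{mainthm}

By the theorems of Martin \cite{Mar} and Harrington \cite{Har}, Becker's theorem for thin analytic classes is therefore equivalent to analytic determinacy. In $L$ it fails for a lightface $\Sigma^1_1$ class.

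\subsection*{Sources of the methods}
Section \ref{s:steel} is a topological version of Steel's forcing with tagged trees \cite{Ste}, included with proofs. Steel used this forcing to compute the Borel rank of the set of reals with a given value of $\omega_1^x$. Corollary \ref{B} comes from combining his method with the complexity of Scott sentences. For Theorem \ref{A} we also show that $F_{\omega_1}$ is the least $\Sigma^1_1$ equivalence relation containing $\equiv_h$. That argument uses an amalgamation idea of Harrington \cite{Har}.

Proposition \ref{C} and the implication (2)$\Rightarrow$(1) of Theorem \ref{D} rest on a new construction of structures of rank $\omega_1^x$, motivated by the thin trees of \cite{KM,CKM}. Theorem \ref{D} parallels a theorem of Montalb\'an \cite{Mon}, who showed that a different property of thin analytic equivalence relations, ``hyperarithmetic is recursive on a cone'', is equivalent to the existence of sharps.

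\section{Preliminaries}

Admissible ordinals are assumed to be greater than $\omega$. Definability over an admissible set allows parameters. For a finite tuple $\bar u$ in a structure $M$, define
\[
\tp^M_\alpha(\bar u)=\bigl(\text{the atomic type of }\bar u,\ \{(\beta,\tp^M_\beta(\bar uv)):\beta<\alpha,\ v\in M\}\bigr).
\]
Write $(M,\bar u)\equiv_\alpha(N,\bar v)$ if the $\alpha$-types are equal. These are the usual symmetric back-and-forth relations. They are defined by $\Sigma_1$ recursion, and $\equiv_\alpha$ is $\Delta^1_1(x)$ when $\alpha<\omega_1^x$. Let $r(\bar u)$ be the least $\alpha$ such that every $\bar v\equiv_\alpha\bar u$ in $M$ is automorphic to $\bar u$. Put
\[
\SR(M)=\sup\nolimits_{\bar u}\,(r(\bar u)+1).
\]

This is the rank used in \cite{Chan}. The rank in \cite{CHM} is defined by a tower of fragments. For $M\le_hx$ the two agree at the values $\omega_1^x$ and $\omega_1^x+1$; see \cite[\S3.1]{MonR}. The direction needed for Corollary \ref{B} is immediate. If the rank of \cite{CHM} is at most $\omega_1^x$, then every orbit is defined by a formula in $L_{\omega_1^x}[x]$, and so $\SR(M)\le\omega_1^x$.

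We use the following classical facts.
\begin{enumerate}
\item[(F1)] (Nadel \cite{Nad}) If $M\le_hx$, then $r(\bar u)\le\omega_1^x$ for all $\bar u$.
\item[(F2)] (Sacks \cite{Sac}) Every countable $z$-admissible ordinal is $\omega_1^x$ for some $x\ge_Tz$.
\item[(F3)] (Harrison \cite{Hn}; see \cite[\S3]{Chan}) There is a $\Delta^1_1$ map $x\mapsto H^x$ such that $H^x$ is an $x$-computable linear order on $\omega$ of type $\omega_1^x(1+\eta)$.
\item[(F4)] (See \cite[Chapter IV]{HRT} and \cite{KecE}.) For each $x$, comeager many $g\in\omega^\omega$ satisfy $\omega_1^{x\oplus g}=\omega_1^x$. Every nonmeager $\Delta^1_1(x)$ subset of $2^\omega$ contains the intersection of a nonempty basic open set with an $x$-hyperarithmetic sequence of dense open sets. It therefore contains all branches of some perfect tree $Q\le_hx$.
\end{enumerate}
We identify the well-founded part of a linear order with an ordinal, and call the remaining elements \emph{nonstandard}. There is never a least nonstandard element.

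The next lemma is the usual computation of the complexity of a Scott sentence.

\begin{lemma}\label{scott}
Let $\sigma$ be a countable admissible ordinal and let $M\in\Mod(\LL)$.
\begin{enumerate}
\item[(a)] If $\SR(M)\le\sigma+1$, then $[M]$ is $\bP^0_{\sigma+2}$.
\item[(b)] If $\SR(M,\bar c)\le\sigma$ for some finite tuple $\bar c$, then $[M]$ is $\bS^0_{\sigma+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $\alpha$, the set $\{N:(N,\bar v)\equiv_\alpha(M,\bar u)\}$ has Borel rank below $\sigma$ if $\alpha<\sigma$, and is $\bP^0_\sigma$ if $\alpha=\sigma$. Let $D(\bar u,\bar v)$ be this set for $\alpha=r(\bar u)$. By back-and-forth, $N\cong M$ if and only if $N\in D(\emptyset,\emptyset)$ and, for all $\bar u,\bar v$ of equal length,
\[
N\in D(\bar u,\bar v)\ \Longrightarrow\ \forall u'\exists v'\,N\in D(\bar uu',\bar vv')\ \wedge\ \forall v'\exists u'\,N\in D(\bar uu',\bar vv').
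\]
This condition is $\bP^0_{\sigma+2}$ if all $r(\bar u)\le\sigma$, which gives (a). It is $\bP^0_{\sigma+1}$ if all $r(\bar u)<\sigma$. For (b), apply this to $(M,\bar c)$ and take the union over the interpretations of $\bar c$.
\end{proof}

\section{Tagged trees}\label{s:steel}

In this section $\sigma\le\tau$ are countable admissible ordinals. Let $\infty$ be greater than all ordinals. Write $\beta\lhd\gamma$ if $\beta<\gamma$ or $\beta=\gamma\in\{0,\infty\}$. Let $X_\sigma$ be the set of $h:\omega^{<\omega}\to\sigma\cup\{\infty\}$ such that
\[
h(\emptyset)=\infty\qquad\text{and}\qquad h(s^\frown n)\lhd h(s)\ \text{ for all }s,n.
\]
It is a closed subset of a countable product of countable discrete spaces, so it is Polish. The values of $h$ are called \emph{tags}. We regard the tree $T(h)=\{s:h(s)\ne0\}$ as a real.

A \emph{$\sigma$-condition} is the restriction $p$ of a member of $X_\sigma$ to a finite nonempty tree. The sets $[p]=\{h\in X_\sigma:h\supseteq p\}$ form a basis. For a Borel set $B$ of reals, write $p\Vdash_\sigma B$ if $T(h)\in B$ for comeager many $h\in[p]$.

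\begin{lemma}\label{generic}
If $\omega_1^x=\sigma$, then $\omega_1^{T(h)}=\omega_1^{x\oplus T(h)}=\sigma$ for comeager many $h\in X_\sigma$.
\end{lemma}

\begin{proof}
For comeager many $h$, every node $s$ has a child with each tag $\beta\lhd h(s)$. In that case a node with tag $1+\beta$ has rank $\beta$ in $T(h)$. So $\omega_1^{T(h)}\ge\sigma$.

For the upper bound, place $\infty$ above $H^x$. Given $g:\omega^{<\omega}\to H^x$, put $g^*(\emptyset)=\infty$. Put $g^*(s^\frown n)=g(s^\frown n)$ if this value is below $g^*(s)$, and $g^*(s^\frown n)=0$ otherwise. Replace the nonstandard values of $g^*$ by $\infty$ to obtain $\pi(g)\in X_\sigma$. The map $\pi$ is continuous, and $T(\pi(g))\le_Tx\oplus g$.

A function $g_0$ from a finite nonempty tree into $H^x$ determines a condition $p$ in the same way. Every condition $q\supseteq p$ is determined by some extension of $g_0$. To see this, treat the new nodes $s$ in order of length. Use the value $q(s)$ if it is an ordinal, and otherwise use a nonstandard element below the value of $g^*$ at the parent of $s$. It follows that $\pi$-preimages of dense open sets are dense, and that $\pi$-preimages of nonempty open sets are nonempty.

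The set $G=\{h:\omega_1^{x\oplus T(h)}\le\sigma\}$ is Borel, and $\pi^{-1}(G)$ is comeager by (F4). If $G$ were meager in some $[p]$, then $\pi^{-1}(G)$ would be meager in the nonempty open set $\pi^{-1}[p]$. Hence $G$ is comeager.
\end{proof}

Write $p\approx_\alpha q$ if $p$ and $q$ have the same domain and $\min(p(s),\alpha)=\min(q(s),\alpha)$ for all $s$ in that domain.

\begin{lemma}[Retagging]\label{retag}
Let $1\le\alpha<\sigma$. Let one of $p,q$ be a $\sigma$-condition and the other a $\tau$-condition, with $p\approx_{\alpha+\omega}q$. For every $p'\supseteq p$ of the same kind as $p$, there is $q'\supseteq q$ of the same kind as $q$ with $p'\approx_\alpha q'$.
\end{lemma}

\begin{proof}
Let $s$ be a new node. If $p'(s)<\alpha$, put $q'(s)=p'(s)$. Otherwise put $q'(s)=\alpha+k(s)$, where $k(s)$ is the rank of $s$ in the finite tree $\{t:p'(t)\ge\alpha\}$. In both cases $q'(s)\le p'(s)$ and $q'(s)<\alpha+\omega<\sigma$.

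Let $t$ be the parent of $s$. We check that $q'(s)\lhd q'(t)$. This is clear from the definition if $t$ is new. If $t$ is old and $q(t)=p(t)$, then $q'(s)\le p'(s)\lhd q(t)$. If $t$ is old and $q(t)\ne p(t)$, then $q(t)\ge\alpha+\omega>q'(s)$.
\end{proof}

\begin{lemma}\label{low}
Let $B$ be $\bP^0_\xi$, where $1\le\xi<\sigma$. If $p$ is a $\sigma$-condition, $q$ is a $\tau$-condition and $p\approx_{\omega\xi}q$, then $p\Vdash_\sigma B\iff q\Vdash_\tau B$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Suppose $p\not\Vdash_\sigma B$; the other direction is symmetric.

If $\xi=1$, then $B$ is closed. So some $p'\supseteq p$ specifies, by which of its tags are zero, a basic open set of reals disjoint from $B$. Lemma \ref{retag} with $\alpha=1$ gives $q'\supseteq q$ specifying the same open set. Hence $q\not\Vdash_\tau B$.

If $\xi>1$, write the complement of $B$ as $\bigcup_nB_n$, where $B_n$ is $\bP^0_{\xi_n}$ and $1\le\xi_n<\xi$. There are $n$ and $p'\supseteq p$ with $p'\Vdash_\sigma B_n$. Lemma \ref{retag} gives $q'\supseteq q$ with $p'\approx_{\omega\xi_n}q'$. By induction $q'\Vdash_\tau B_n$, so $q\not\Vdash_\tau B$.
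\end{proof}

\begin{proposition}\label{transfer}
Let $B$ be $\bS^0_{\sigma+2}$. If $T(h)\in B$ for nonmeager many $h\in X_\sigma$, then $T(h)\in B$ for nonmeager many $h\in X_\tau$.
\end{proposition}

\begin{proof}
There are a $\bP^0_{\sigma+1}$ set $B'\subseteq B$ and a $\sigma$-condition $p$ with $p\Vdash_\sigma B'$. Write $B'=\bigcap_j\bigcup_kD_{jk}$, where each $D_{jk}$ is $\bP^0_\xi$ for some $\xi<\sigma$. We show that $p\Vdash_\tau B'$. It suffices to show that for each $j$, every $\tau$-condition $q\supseteq p$ has an extension forcing some $D_{jk}$.

Replace all tags $\ge\sigma$ in $q$ by $\infty$. The result is a $\sigma$-condition $\bar q\supseteq p$ with $\bar q\approx_\sigma q$. Choose $k$ and a $\sigma$-condition $p'\supseteq\bar q$ with $p'\Vdash_\sigma D_{jk}$. Say $D_{jk}$ is $\bP^0_\xi$, where $1\le\xi<\sigma$. Since $\omega\xi+\omega<\sigma$, Lemma \ref{retag} gives $q'\supseteq q$ with $q'\approx_{\omega\xi}p'$. By Lemma \ref{low}, $q'\Vdash_\tau D_{jk}$.
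\end{proof}

\section{Hyperdegree-invariant maps}

\begin{theorem}\label{eqrel}
Let $E$ be a $\Sigma^1_1(z)$ equivalence relation on $2^\omega$ such that $x\mathrel Ey$ whenever $x\equiv_hy\ge_hz$. Let $x,y\ge_hz$.
\begin{enumerate}
\item[(a)] If $\omega_1^x=\omega_1^y$, then $x\mathrel Ey$.
\item[(b)] If $\omega_1^x\le\omega_1^y$, then every $E$-invariant $\bS^0_{\omega_1^x+2}$ set containing $x$ contains $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Montalb\'an's effective form of Burgess's approximation theorem \cite[Lemma 2.1 and Remark 2.2]{Mon}, relativized to $z$. It provides equivalence relations $E_\alpha\supseteq E$, for $\alpha<\omega_1$, with the following properties.
\begin{itemize}
\item $E_\alpha$ is $\Delta^1_1(w)$ whenever $w\ge_hz$ and $\alpha<\omega_1^w$.
\item If $u\mathrel{E_\alpha}v$ for all $\alpha<\omega_1^{z\oplus u\oplus v}$, then $u\mathrel Ev$.
\end{itemize}

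Fix $w\ge_hz$ and $\alpha<\omega_1^w$. The set $D=\{u:(w\oplus u)\mathrel{E_\alpha}w\}$ is $\Delta^1_1(w)$. It is invariant under the equivalence relation $w\oplus u\equiv_hw\oplus v$. By (F4), either $D$ or its complement contains all branches of a perfect tree $Q\le_hw$. For any real $v$, the branch $u$ that follows the bits of $v$ at the splitting nodes of $Q$ satisfies $w\oplus u\equiv_hw\oplus v$. So either $D$ or its complement is all of $2^\omega$. Since $D$ contains the computable reals, $D=2^\omega$. As $\alpha<\omega_1^w$ was arbitrary, we obtain
\begin{equation}\label{join}
w\ge_hz\ \text{ and }\ \omega_1^{w\oplus u}=\omega_1^w\quad\Longrightarrow\quad(w\oplus u)\mathrel Ew.
\end{equation}

(a) Let $\sigma=\omega_1^x=\omega_1^y$. Choose $h\in X_\sigma$ satisfying the conclusion of Lemma \ref{generic} for both $x$ and $y$, and put $w=z\oplus T(h)$. Then $\omega_1^w=\omega_1^{x\oplus w}=\omega_1^{y\oplus w}=\sigma$. By \eqref{join},
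\[
x\mathrel E(x\oplus w)\mathrel E(w\oplus x)\mathrel Ew.
\]
Likewise $y\mathrel Ew$.

(b) Let $\sigma=\omega_1^x$ and $\tau=\omega_1^y$, and let $B\ni x$ be $E$-invariant and $\bS^0_{\sigma+2}$. By Lemma \ref{generic}, comeager many $h\in X_\sigma$ satisfy $\omega_1^{z\oplus T(h)}=\sigma$. By (a), these $h$ satisfy $z\oplus T(h)\in B$. Apply Proposition \ref{transfer} to $\{u:z\oplus u\in B\}$. It shows that $z\oplus T(h)\in B$ for nonmeager many $h\in X_\tau$. By Lemma \ref{generic}, one such $h$ satisfies $\omega_1^{z\oplus T(h)}=\tau$. Then $(z\oplus T(h))\mathrel Ey$ by (a), so $y\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Define $x\mathrel Ey\iff\Phi(x)\cong\Phi(y)$. This relation is $\Sigma^1_1(z)$, so (1) follows from Theorem \ref{eqrel}(a).

For (2), note that $\Phi(x)\le_hx$. By (F1), $\SR(\Phi(x),\bar c)\le\sigma+1$ for all $\bar c$. By Lemma \ref{scott}(a), $[\Phi(x)]$ is $\bP^0_{\sigma+2}$.

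Suppose that $[\Phi(x)]$ is not $\bS^0_{\sigma+2}$. Then it is $\bP^0_{\sigma+2}$-complete by Wadge's theorem \cite[22.10]{Kec}. By Lemma \ref{scott}(b), $\SR(\Phi(x),\bar c)=\sigma+1$ for all $\bar c$. So (i) holds.

Suppose instead that $[\Phi(x)]$ is $\bS^0_{\sigma+2}$. Being $\Delta^1_1(z)$, the map $\Phi$ is $\bS^0_\xi$-measurable for some $\xi<\omega_1^z\le\sigma$. Since $\sigma$ is closed under addition, $\Phi$-preimages of sets of Borel rank below $\sigma$ have Borel rank below $\sigma$. Hence the $E$-class $\Phi^{-1}[\Phi(x)]$ is $\bS^0_{\sigma+2}$. Theorem \ref{eqrel}(b) now gives (ii).

For (3), observe that (ii) makes $\Phi$ constant up to isomorphism on the cone above $x$. So (i) holds for all $x\ge_hz$. The Borel complexity of $[\Phi(x)]$ then determines $\omega_1^x$, which gives the converse of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
A classification satisfies the hypotheses of Theorem \ref{A}(3). If $\omega_1^x$ is $z$-admissible, (F2) gives $y\ge_Tz$ with $\omega_1^y=\omega_1^x$. Then (i) holds for $y$, and $\Phi(x)\cong\Phi(y)$.
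\end{proof}

\section{Structures of Scott rank $\omega_1^x$}\label{s:patterns}

We build a tree from a linear order carrying a coherent family of sets $C_c$. The isomorphism type of the tree will depend only on the parts of these sets that lie in the well-founded part of the order. Its Scott rank will be $\omega_1^x$ provided that no $C_c$ contains a certain limit set $C_*$.

If $X$ is a subset of a linear order and $e$ is an element, write $X\cap e$ for $\{d\in X:d<e\}$. A \emph{limit} is an element that is not least and has no immediate predecessor.

\begin{definition}
A \emph{pattern} is a countable structure $P=(A,<,\prec)$ with the following properties. The relation $<$ is a linear order with least element $0$, in which every $d$ has an immediate successor $d+1$. The relation $\prec$ is contained in $<$. Writing $C_c=\{d:d\prec c\}$, we require:
\begin{enumerate}
\item[(P1)] If $d\prec c$, then $C_c\cap d=C_d$.
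\item[(P2)] If $d\prec c$ and $d<e<c$, then $d\prec e$.
\item[(P3)] If $c$ is a limit and $e<c$, then $C_d\cap e=C_c\cap e$ for some $d$ with $e<d<c$.
\end{enumerate}
If $\sigma$ is the well-founded part of $(A,<)$, put
\[
C_*=\{\delta<\sigma:\delta\prec\gamma\text{ whenever }\delta<\gamma<\sigma\}.
\]
\end{definition}

Fix a pattern $P$ with well-founded part $\sigma$, necessarily a limit ordinal. The set $\Lambda$ of \emph{labels} has two elements $m_c$ and $j_c$ for each $c\in A$. Put
\[
C(m_c)=C(j_c)=C_c,\qquad Z(m_c)=\{c\},\qquad Z(j_c)=\emptyset.
\]
For $t\in\Lambda$, and for $e\in A$ or $e=\sigma$, let
\[
t|e=(C(t)\cap e,\ Z(t)\cap e).
\]
We call $t|\sigma$ the \emph{trace} of $t$. For $c\in A$, define
\[
B_c=\begin{cases}\{m_d\}&\text{if }c=d+1,\\ \{s\in\Lambda:s|c=m_c|c\}&\text{if $c$ is $0$ or a limit.}\end{cases}
\]
In both cases $B_c$ is exactly one class of the equivalence relation $s|c=s'|c$. Finally put
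\[
S_0(j_c)=\Lambda,\qquad S_0(m_c)=\Lambda\setminus B_c,\qquad S_1(t)=\Lambda\setminus\{m_d:d\in C(t)\}.
\]

Let $M(P)$ be the following tree. The root has label $j_0$. A node with label $t$ has infinitely many children of colour $i$ and label $s$, for each $i<2$ and each $s\in S_i(t)$. Formally, the nodes are the finite sequences $\langle(i_l,t_l,n_l):1\le l\le k\rangle$ with $i_l<2$, $n_l\in\omega$ and $t_l\in S_{i_l}(t_{l-1})$, where $t_0=j_0$.

The language of $M(P)$ consists of the parent function, which fixes the root, and a unary predicate for colour $1$. \emph{The labels are not part of the structure.} If $P$ has domain $\omega$, then a copy of $M(P)$ and its labelling are uniformly arithmetic in $P$. The trace of a node means the trace of its label.

\begin{lemma}\label{iso}
Let $P,P'$ be ill-founded patterns with the same well-founded part $\sigma$ and the same set $\mathcal X$ of traces. Every trace-preserving isomorphism between finite substructures of $M(P)$ and $M(P')$ extends to an isomorphism of the whole structures. In particular, $M(P)\cong M(P')$.
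\end{lemma}

\begin{proof}
We claim that the set of traces of members of $S_i(t)$ is determined by $i$, $t|\sigma$ and $\mathcal X$. For $\delta<\sigma$, the only label whose trace has second coordinate $\{\delta\}$ is $m_\delta$. Every other trace is the trace of some $j_d$, because $m_d|\sigma=j_d|\sigma$ for nonstandard $d$.

It follows that the traces of $S_1(t)$ are all members of $\mathcal X$ except those with second coordinate $\{\delta\}$ for some $\delta\in C(t)\cap\sigma$. This proves the claim for $i=1$.

Let $i=0$. If $t=m_\gamma$ with $\gamma<\sigma$, then whether $s\in B_\gamma$ can be read from the traces of $s$ and $t$, and the claim follows. For every other $t$ we show that all of $\mathcal X$ occurs in $S_0(t)$. This is trivial for $t=j_c$, so let $t=m_c$ with $c$ nonstandard.

If $c=d+1$, then the only omitted label is $m_d$, and it has the same trace as $j_d$. If $c$ is a limit, then every omitted label has trace $(C_c\cap\sigma,\emptyset)$. Choose a nonstandard $e<c$, and then choose $d$ as in (P3). The label $m_d$ has this trace, and $m_d\notin B_c$ because $Z(m_d)\cap c\ne\emptyset$. This proves the claim.

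So two nodes with the same trace have the same number of children of each colour and trace, and that number is $0$ or $\aleph_0$. Both roots have trace $(\emptyset,\emptyset)$. We can therefore build a trace-preserving isomorphism level by level, respecting the finitely many prescribed values.
\end{proof}

\begin{lemma}\label{decode}
Let $u,v\in M(P)$ have labels $t,t'$, and let $\alpha<\sigma$. If $u\equiv_{2\cdot\alpha}v$, then $t|\alpha=t'|\alpha$.
\end{lemma}

\begin{proof}
If $u\equiv_{\beta+1}v$, then each child of either node is $\equiv_\beta$ to a child of the other node with the same colour. We use this in an induction on $\alpha$. The zero and limit cases are immediate. Assume the lemma for $\alpha$. We first show:
\begin{equation}\label{star}
\text{if $u\equiv_{2\cdot\alpha+1}v$ and $u$ has label $m_\alpha$, then $v$ has label $m_\alpha$.}
\end{equation}
The node $u$ has no child of colour $0$ with label in $B_\alpha$. Membership of a label $s$ in $B_\alpha$ depends only on $s|\alpha$. So, by the induction hypothesis, $v$ has no such child either. Since $B_\alpha\ne\emptyset$, the label of $v$ is some $m_c$ with $B_\alpha\subseteq B_c$. The induction hypothesis also gives $m_c|\alpha=m_\alpha|\alpha$, so $c\ge\alpha$.

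Suppose $c>\alpha$. If $\alpha$ is $0$ or a limit, then $m_\alpha,j_\alpha\in B_\alpha\subseteq B_c$. This is impossible because $m_\alpha|c\ne j_\alpha|c$. If $\alpha=\delta+1$, then $m_\delta\in B_c$. This is impossible because $c\ne\delta+1$ and $m_\delta|c\ne m_c|c$. So \eqref{star} holds.

Now let $u\equiv_{2\cdot\alpha+2}v$. We know that $t|\alpha=t'|\alpha$. By \eqref{star}, $\alpha\in Z(t)\iff\alpha\in Z(t')$. By \eqref{star} applied to children, $u$ has a child of colour $1$ and label $m_\alpha$ if and only if $v$ does. That is, $\alpha\notin C(t)\iff\alpha\notin C(t')$. Hence $t|(\alpha+1)=t'|(\alpha+1)$.
\end{proof}

\begin{proposition}\label{rank}
Let $P\le_hx$ be a pattern with well-founded part $\sigma=\omega_1^x$. Suppose that no $c\in A$ satisfies $C_*\subseteq C_c$. Then $\SR(M(P))=\sigma$.
\end{proposition}

\begin{proof}
No $x$-hyperarithmetic well-order has type $\omega_1^x$, so $P$ is ill-founded.

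Let $t\in\{m_c,j_c\}$ and $\kappa\in C_*\setminus C(t)$. Then neither $Z(t)$ nor $C(t)$ meets the interval $(\kappa,\sigma)$. Indeed, $c\in(\kappa,\sigma)$ would give $\kappa\in C_c$. Also, $\delta\in C_c\cap(\kappa,\sigma)$ would give $\kappa\in C_\delta\subseteq C_c$, by (P1). The same reasoning applies to any $t'$ with $t'|(\kappa+1)=t|(\kappa+1)$, so every such $t'$ has the same trace as $t$. By hypothesis, such a $\kappa$ exists for every label $t$.

Let $\bar u$ be a tuple. It generates a finite substructure. Choose $\alpha<\sigma$ so large that, for each label $t$ in this substructure and each $t'\in\Lambda$, the equality $t'|\alpha=t|\alpha$ implies $t'|\sigma=t|\sigma$. Suppose $\bar v\equiv_{2\cdot\alpha}\bar u$. Then $\bar u\mapsto\bar v$ induces an isomorphism of the generated substructures. Corresponding nodes are given by the same terms, so they are $\equiv_{2\cdot\alpha}$. By Lemma \ref{decode} and the choice of $\alpha$, they have the same traces. By Lemma \ref{iso}, $\bar u$ and $\bar v$ are automorphic. Thus $r(\bar u)\le2\cdot\alpha<\sigma$, and $\SR(M(P))\le\sigma$.

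If $\SR(M(P))<\sigma$, then the relation of being automorphic is hyperarithmetic in $x$. By Lemmas \ref{iso} and \ref{decode}, the nodes $\langle(0,m_c,0)\rangle$ and $\langle(0,j_c,0)\rangle$ are automorphic exactly when $c$ is nonstandard. The well-founded part of $P$ would then be an $x$-hyperarithmetic well-order of type $\omega_1^x$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C}]
We use a version of the true-stage relation from priority arguments. Let $(A,<)=H^x$ and $\sigma=\omega_1^x$. Write $n(d)$ for $d\in A$ regarded as a natural number. Put $d\prec c$ if $d<c$, the element $d$ has an immediate predecessor $d^-$, and
\[
n(d^-)<n(e)\quad\text{for all }e\in[d,c).
\]

(P2) is clear. If $e\prec d\prec c$, then $n(e^-)<n(d^-)$, so $e\prec c$. Together with (P2) this gives (P1). Whenever $e<c$, the set $C_c\cap e$ is finite, because each of its members $d$ has $n(d^-)<n(e)$. If $c$ is a limit, then the finite sets $C_d\cap e$, for $e<d<c$, decrease and have intersection $C_c\cap e$. This gives (P3). Call this pattern $P_x$.

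Let $\gamma<\sigma$. If $\delta\in[\gamma,\sigma)$ has $n(\delta)$ least, then $\delta+1\in C_*$. So $C_*$ is unbounded in $\sigma$. On the other hand, $C_c\cap\sigma$ is bounded in $\sigma$ when $c<\sigma$, and is finite when $c$ is nonstandard. By Proposition \ref{rank}, $\SR(M(P_x))=\omega_1^x$.

Let $\Phi(x)$ be the disjoint union of the structures $M(P_y)$ for $y\equiv_Tx$. Add unary predicates $U_k$, where $U_k$ holds throughout $M(P_y)$ if $y(k)=1$, and nowhere on $M(P_y)$ otherwise. The degree of $x$ can be listed without repetitions, uniformly arithmetically in $x$. So $\Phi$ can be taken to be $\Delta^1_1$. Clearly $\Phi(x)\cong\Phi(y)$ if and only if $x\equiv_Ty$.

The atomic type of an element determines its component. So both $\equiv_\alpha$ and the relation of being automorphic are computed componentwise. Every component has Scott rank $\omega_1^x$, and hence so does $\Phi(x)$.
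\end{proof}

\section{Becker's conclusion implies sharps}

Fix a real $a$, regarded as a subset of $\omega$. For ordinals $\delta,\gamma$, put
\[
\delta\prec_a\gamma\iff\omega\le\delta<\gamma\ \text{ and }\ \mathcal P(\xi)\cap L_\gamma[a]\subseteq L_\delta[a]\text{ for all }\xi<\delta.
\]
This relation is $\Delta_1$ in $a$ over $\KP$.

If $\theta$ is a countable limit ordinal, then $(\theta,<,\prec_a)$ is a pattern. Properties (P1) and (P2) follow directly from the definition. For (P3), let $\gamma$ be a limit and let $\epsilon<\gamma$. The sets $C_\delta\cap\epsilon$, for $\epsilon<\delta<\gamma$, decrease and have intersection $C_\gamma\cap\epsilon$. By (P1), each is an initial segment of the earlier ones. They are sets of ordinals, so they are eventually constant.

Call a pattern \emph{$a$-correct} if $\prec$ agrees with $\prec_a$ on its well-founded part. Let $\K_a$ be the class of structures on $\omega$ that are isomorphic to $M(P)$ for some $a$-correct pattern $P$.

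\begin{lemma}\label{thin}
$\K_a$ is a thin $\Sigma^1_1(a)$ class with at most $\aleph_1$ isomorphism types.
\end{lemma}

\begin{proof}
Being a pattern is a first-order property. A pattern on $\omega$ is $a$-correct if and only if, for every element $c$, one of the following holds.
\begin{itemize}
\item The initial segment $[0,c]$ is ill-founded.
\item $([0,c],<,\prec)$ is isomorphic to some $(\gamma+1,<,\prec_a)$, as computed in a countable $\omega$-model of $\KP$ containing $a$.
\end{itemize}
Here we use that such models compute $\prec_a$ correctly on their well-founded ordinals. This condition is $\Sigma^1_1(a)$, and hence so is $\K_a$.

A well-founded $a$-correct pattern is determined by its order type. Now let $P$ be an ill-founded $a$-correct pattern with well-founded part $\sigma$. The set $C_*$, and the traces of $m_\gamma$ and $j_\gamma$ for $\gamma<\sigma$, depend only on $\sigma$ and $a$. By (P1) and (P2), $C_*\cap\delta=C_\delta$ for every $\delta\in C_*$.

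Let $c$ be nonstandard. By (P2), $C_c\cap\sigma\subseteq C_*$. By (P1), $C_c\cap\sigma$ is an initial segment of $C_*$. It therefore equals either $C_*$, or $C_*\cap\kappa=C_\kappa$ for some $\kappa\in C_*$. So the only possible additional trace is $(C_*,\emptyset)$. By Lemma \ref{iso}, the ill-founded $a$-correct patterns with well-founded part $\sigma$ yield at most two isomorphism types. Thus $\K_a$ has at most $\aleph_1$ isomorphism types.

Thinness follows by absoluteness, as in \cite[\S3]{Mon}. The statement that a given perfect set consists of pairwise non-isomorphic members of $\K_a$ is $\Pi^1_2$ in $a$ and a code for the set. By Shoenfield's theorem it would remain true in a forcing extension where $2^{\aleph_0}>\aleph_1$. This contradicts the count above, carried out in that extension.
\end{proof}

\begin{lemma}\label{cover}
Suppose $a^\#$ does not exist, and let $z$ be a real. There is a countable admissible set $\A$ containing $a$ and $z$, of some height $\sigma$, such that
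\[
C_*=\{\delta<\sigma:\delta\prec_a\gamma\text{ whenever }\delta<\gamma<\sigma\}
\]
is unbounded in $\sigma$ and is not $\Sigma_1$ over $\A$.
\end{lemma}

\begin{proof}
By Jensen's covering theorem relative to $a$, we have $(\kappa^+)^{L[a]}=\kappa^+$ for every singular cardinal $\kappa$; see \cite[Chapter 18]{Jech}. Let $\lambda=\aleph_{\omega\cdot\omega}$, which is a limit of singular cardinals. The set $H(\lambda)$ of sets of hereditary cardinality less than $\lambda$ is admissible \cite[II.3]{Bar}. By condensation and Cantor's theorem in $L[a]$, the formula $\forall\gamma>\delta\,(\delta\prec_a\gamma)$ defines over $H(\lambda)$ the set $C$ of infinite $L[a]$-cardinals below $\lambda$. This set is unbounded in $\lambda$.

Suppose that a $\Sigma_1$ formula $\varphi(\delta,p)$ defines $C$ over $H(\lambda)$. Choose a singular cardinal $\kappa<\lambda$ with $p\in H(\kappa)$. By L\'evy absoluteness, $H(\kappa^+)$ is a $\Sigma_1$-elementary substructure of $H(\lambda)$. So the true statement $\exists\delta>\kappa\,\varphi(\delta,p)$ has a witness below $\kappa^+$. This witness is an $L[a]$-cardinal strictly between $\kappa$ and $\kappa^+$, a contradiction.

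Let $\A$ be the transitive collapse of a countable elementary substructure of $H(\lambda)$ containing $a$ and $z$. Unboundedness transfers to $\A$ by elementarity. For each $\Sigma_1$ formula, so does the statement that it does not define $C$ from any parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, $(2)\Rightarrow(1)$]
Suppose $a^\#$ does not exist, and let $z$ be any real. We find $x\ge_Tz$ that computes a member of $\K_a$ of Scott rank $\omega_1^x$. By Lemma \ref{thin}, this refutes (2).

Take $\A$, $\sigma$ and $C_*$ from Lemma \ref{cover}. We add an omitting-types step to the usual construction of a model with a prescribed well-founded part. Work in the infinitary fragment associated with $\A$. The language has $\in$, constants $\hat b$ for $b\in\A$, and constants $\theta,R,y$. Let $\Gamma_0$ consist of the following sentences.
\begin{itemize}
\item $\KP$, and $\forall v\,(v\in\hat b\leftrightarrow\bigvee_{d\in b}v=\hat d)$ for each $b\in\A$.
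\item ``$\theta$ is an ordinal'', and $\hat\alpha\in\theta$ for each $\alpha<\sigma$.
\item ``$(\theta,\in,R)$ is a pattern, and $y$ is a real coding a copy of it on $\omega$''.
\item For $\delta,\gamma<\sigma$, the sentence $\hat\delta\mathrel R\hat\gamma$ if $\delta\prec_a\gamma$, and its negation otherwise.
\end{itemize}
The theory $\Gamma_0$ is $\Sigma_1$ over $\A$. It has a model with universe $H(\omega_1)$, in which $\theta=\sigma$.

Add Henkin constants $e_n$ for $n\in\omega$. Consider only those sentences of the fragment that mention finitely many $e_n$; there are countably many such sentences. Call a theory $\Gamma\supseteq\Gamma_0$ \emph{good} if it is satisfiable, is $\Sigma_1$ over $\A$, and mentions only finitely many $e_n$. Let $\Gamma$ be good and let $e$ be a Henkin constant. We need two ways of extending $\Gamma$ to a good theory.

\emph{First, we can ensure that $e$ is not the least ordinal above all the $\hat\alpha$.} If we can satisfiably add ``$e$ is not an ordinal'', or $e=\hat\alpha$ for some $\alpha<\sigma$, we do so. Otherwise $\Gamma$ implies that $e$ is an ordinal above every $\hat\alpha$. Take a new Henkin constant $e'$, and add the sentences $\hat\alpha\in e'\wedge e'\in e$ for all $\alpha<\sigma$. A subset of the resulting theory that belongs to $\A$ involves only boundedly many $\alpha$. It is satisfied in any model of $\Gamma$ by interpreting $e'$ as a large enough $\hat\beta$. By Barwise compactness \cite[III.5]{Bar}, the resulting theory is good.

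\emph{Second, we can add $\neg(\hat\kappa\mathrel Re)$ for some $\kappa\in C_*$.} Otherwise the set
\[
W=\{\delta<\sigma:\Gamma\models\hat\delta\mathrel Re\}
\]
contains $C_*$. Since $C_*$ is unbounded, $e$ then lies above every $\hat\alpha$ in any model of $\Gamma$. Applying (P2) in such a model gives $W\subseteq C_*$. So $W=C_*$. But $W$ is $\Sigma_1$ over $\A$ by Barwise completeness \cite[III.5]{Bar}. This contradicts Lemma \ref{cover}.

Build an increasing $\omega$-sequence of good theories that makes both extensions for every $e_n$. Interleave the usual Henkin steps: decide every sentence, choose a disjunct of every accepted disjunction, and add a witness for every accepted existential sentence. Each Henkin step adds one sentence and can be made so as to preserve satisfiability. Let $\mathbb B\models\Gamma_0$ be the resulting term model. Each of its elements is named by some $e_n$.

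By the first kind of extension, the well-founded ordinals of $\mathbb B$ are exactly those below $\sigma$. The well-founded part of $\mathbb B$ is admissible \cite[II.8.4]{Bar} and contains the reals $y$ and $z$. So $\omega_1^{y\oplus z}\le\sigma$. The real $y$ codes an $a$-correct pattern $P$ with well-founded part $\sigma$, and hence $\omega_1^{y\oplus z}=\sigma$. By the second kind of extension, no element $c$ of $P$ satisfies $C_*\subseteq C_c$.

Proposition \ref{rank} gives $\SR(M(P))=\sigma$. The real $x=(y\oplus z)^{(\omega)}$ computes $z$ and a copy of $M(P)$, and $\omega_1^x=\sigma$.
\end{proof}

If $a^\#$ does not exist, the proof shows that the Scott ranks in $\K_a$ are unbounded in $\omega_1$. So the counterexample has exactly $\aleph_1$ isomorphism types, as in Becker's hypothesis.

\section{Sharps imply Becker's conclusion}

Assume that $a^\#$ exists, and let $\K$ be a thin $\Sigma^1_1(a)$ class. Let $\langle\iota_\xi\rangle$ enumerate the Silver indiscernibles for $L[a]$. We use the following standard facts \cite[Chapter 18]{Jech}.
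\begin{itemize}
\item The indiscernibles form a closed class containing every uncountable cardinal. Each is inaccessible in $L[a]$.
\item For limit $\eta$, the Ehrenfeucht--Mostowski model of $a^\#$ on $\eta$ generators is isomorphic to $L_{\iota_\eta}[a]$, with the $\xi$th generator sent to $\iota_\xi$.
\item Every order-preserving map of the indiscernibles into themselves extends to an elementary embedding of $L[a]$ into itself. By remarkability, if it fixes the indiscernibles below $\iota_\xi$, then it fixes all ordinals below $\iota_\xi$.
\end{itemize}

Let $W_\alpha$ be the set of all $\alpha$-types of tuples in members of $\K$. The next lemma uses Solovay's product lemma in the manner of \cite{KMS,CHM}.

\begin{lemma}\label{types}
If $\omega\le\alpha<\omega_1$, then $W_\alpha\in L[a]$, and $L[a]\models|W_\alpha|\le|\alpha|$.
\end{lemma}

\begin{proof}
Write $\K$ as the projection of a $\Pi^0_1(a)$ set $F\subseteq\Mod(\LL)\times\omega^\omega$. By thinness, $F$ contains no Cantor set whose members have pairwise non-isomorphic first coordinates. This statement is $\Pi^1_2(a)$.

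Let $g$ be $\mathrm{Col}(\omega,\alpha)$-generic over $L[a]$. The statement above holds in $L[a][g]$. In that model, apply Silver's theorem \cite{Sil} to the Borel equivalence relation on $F$ given by $\equiv_{\alpha+\omega}$ on first coordinates. We obtain a countable set of members of $\K$ representing all the $\equiv_{\alpha+\omega}$-classes of $\K$.

The assertion that this set represents all classes is $\Pi^1_1$ in reals of $L[a][g]$, so it is true in $V$. Structures that are $\equiv_{\alpha+\omega}$ realize the same $\alpha$-types, and types are computed absolutely. Hence $W_\alpha$ belongs to $L[a][g]$ and is countable there.

Since $\omega_1$ is inaccessible in $L[a]$, there are in $V$ two such filters $g,g'$ that are mutually generic. By Solovay's lemma,
\[
W_\alpha\in L[a][g]\cap L[a][g']=L[a].
\]
The bound on its size follows because the collapse preserves $(\alpha^+)^{L[a]}$.
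\end{proof}

\begin{lemma}\label{dominate}
Let $x\ge_Ta^\#$ and $\sigma=\omega_1^x$. Then $\sigma$ is inaccessible in $L[a]$. For every $f:\sigma\to\sigma$ in $L[a]$, there is $k:\sigma\to\sigma$ that is $\Sigma_1$ over $L_\sigma[x]$ and satisfies $f(\alpha)\le k(\alpha)$ for all $\alpha<\sigma$.
\end{lemma}

\begin{proof}
For $\xi<\sigma$, the Ehrenfeucht--Mostowski model of $a^\#$ on $\xi+\omega$ generators belongs to $L_\sigma[x]$, by a definition that is uniformly $\Sigma_1$. Its ordinals below the $\xi$th generator form a true well-order of type $\iota_\xi$. An admissible set that contains a true well-order also contains its isomorphism with an ordinal. So $\xi\mapsto\iota_\xi$ maps $\sigma$ into $\sigma$ and is $\Sigma_1$ over $L_\sigma[x]$. In particular $\sigma=\iota_\sigma$, which is inaccessible in $L[a]$.

Write $f=t(\bar\gamma,\sigma,\bar\delta)$, where $t$ is a Skolem term and $\bar\gamma<\sigma<\bar\delta$ are increasing indiscernibles. Choose $\xi_0<\sigma$ with $\bar\gamma<\iota_{\xi_0}$, and let $\xi_0\le\xi<\sigma$. There is an elementary embedding $j:L[a]\to L[a]$ that fixes the ordinals below $\iota_\xi$, sends $\iota_\xi$ to $\sigma$, and sends the next $|\bar\delta|$ indiscernibles to $\bar\delta$. Then $f=j(\bar f)$ for some $\bar f:\iota_\xi\to\iota_\xi$. For $\alpha<\iota_\xi$ we get
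\[
f(\alpha)=j(\bar f(\alpha))=\bar f(\alpha)<\iota_\xi.
\]
So $k(\alpha)=\iota_{\xi_0+\alpha+1}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, $(1)\Rightarrow(2)$]
Let $x\ge_Ta^\#$ and $\sigma=\omega_1^x$. Suppose that $M\in\K$, $M\le_hx$ and $\SR(M)\le\sigma$. We show that $\SR(M)<\sigma$.

For $\alpha\le\sigma$, let $Y_\alpha$ be the set of $\alpha$-types realized in $M$. The sequence $\langle Y_\alpha:\alpha\le\sigma\rangle$ and the restriction maps between its terms are computed absolutely from $\tp^M_{\sigma+\omega}(\emptyset)$. By Lemma \ref{types}, they belong to $L[a]$, and $L[a]\models|Y_\alpha|<\sigma$ for each $\alpha<\sigma$.

Two distinct $\sigma$-types already differ at some level below $\sigma$. Since $\sigma$ is regular in $L[a]$, there is $f:\sigma\to\sigma$ in $L[a]$, with $f(\alpha)\ge\alpha$, such that every member of $Y_\alpha$ with at least two extensions in $Y_\sigma$ has at least two extensions in $Y_{f(\alpha)}$. Take $k\ge f$ from Lemma \ref{dominate}. For every tuple $\bar u$ and every $\alpha<\sigma$,
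\[
r(\bar u)\le\alpha\iff\text{every $\bar v\equiv_\alpha\bar u$ in $M$ satisfies }\bar v\equiv_{k(\alpha)}\bar u.
\]
The forward direction is trivial. If the right side holds, then $\tp^M_\alpha(\bar u)$ has only one extension in $Y_{f(\alpha)}$, and hence only one in $Y_\sigma$. So every $\bar v\equiv_\alpha\bar u$ satisfies $\bar v\equiv_\sigma\bar u$, and is automorphic to $\bar u$ by (F1).

The right side is $\Sigma_1$ over the admissible set $L_\sigma[x]$, which contains $M$. Since $\SR(M)\le\sigma$, every $\bar u\in\omega^{<\omega}$ satisfies it for some $\alpha<\sigma$. By $\Sigma_1$-collection, the ordinals $r(\bar u)$ are bounded below $\sigma$. Hence $\SR(M)<\sigma$. This proves (2), together with the last assertion of Theorem \ref{D}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{Bec} H. Becker, \emph{Strange structures from computable model theory}, Notre Dame J. Form. Log. 58 (2017), 97--105.

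\bibitem{Bur} J. P. Burgess, \emph{Equivalences generated by families of Borel sets}, Proc. Amer. Math. Soc. 69 (1978), 323--326.

\bibitem{CKM} W. Calvert, J. F. Knight and J. Millar, \emph{Computable trees of Scott rank $\omega_1^{CK}$, and computable approximation}, J. Symb. Log. 71 (2006), 283--298.

\bibitem{Chan} W. Chan, \emph{The countable admissible ordinal equivalence relation}, Ann. Pure Appl. Logic 168 (2017); arXiv:1601.07924.

\bibitem{CHM} W. Chan, M. Harrison-Trainor and A. Marks, \emph{Scott ranks of classifications of the admissibility equivalence relation}, arXiv:1712.00847.

\bibitem{Har} L. Harrington, \emph{Analytic determinacy and $0^\#$}, J. Symb. Log. 43 (1978), 685--693.

\bibitem{Hn} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. 131 (1968), 526--543.

\bibitem{HT} M. Harrison-Trainor, \emph{An introduction to the Scott complexity of countable structures and a survey of recent results}, arXiv:2011.03923.

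\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KecE} A. S. Kechris, \emph{Measure and category in effective descriptive set theory}, Ann. Math. Logic 5 (1973), 337--384.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KM} J. F. Knight and J. Millar, \emph{Computable structures of rank $\omega_1^{CK}$}, J. Math. Log. 10 (2010), 31--43.

\bibitem{KMS} J. F. Knight, A. Montalb\'an and N. Schweber, \emph{Computable structures in generic extensions}, J. Symb. Log. 81 (2016), 814--832.

\bibitem{Mak} M. Makkai, \emph{An example concerning Scott heights}, J. Symb. Log. 46 (1981), 301--318.

\bibitem{Mar} D. A. Martin, \emph{Measurable cardinals and analytic games}, Fund. Math. 66 (1970), 287--291.

\bibitem{Mon} A. Montalb\'an, \emph{Analytic equivalence relations satisfying hyperarithmetic-is-recursive}, Forum Math. Sigma 3 (2015). Numbering as in arXiv:1306.1513.

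\bibitem{MonR} A. Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. 143 (2015), 5427--5436.

\bibitem{Nad} M. Nadel, \emph{Scott sentences and admissible sets}, Ann. Math. Logic 7 (1974), 267--294.

\bibitem{Sac} G. E. Sacks, \emph{Countable admissible ordinals and hyperdegrees}, Adv. Math. 20 (1976), 213--262.

\bibitem{HRT} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Sil} J. H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}, Ann. Math. Logic 18 (1980), 1--28.

\bibitem{Ste} J. R. Steel, \emph{Forcing with tagged trees}, Ann. Math. Logic 15 (1978), 55--74.

\end{thebibliography}

\end{document}
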